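\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title[$\beta$-numbers, densities and $1$-rectifiability]{$\beta$-numbers and densities do not determine $1$-rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\diam}{\operatorname{diam}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\begin{abstract}
H. Martikainen and T. Orponen found a purely $1$-unrectifiable measure whose density normalised Jones' square function $J_1$ is bounded. We show that changing the formula for $J_1$, or adding density conditions, cannot repair this failure. We construct two measures in the plane, one supported on a rectifiable curve and one purely $1$-unrectifiable, whose densities and $\beta$-numbers are asymptotically equal at corresponding points. This is done both for dyadic squares and for balls. We also give sharp integral tests for how large, and how small, the density of a purely $1$-unrectifiable measure with bounded $J_1$ can be.
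\end{abstract}

\maketitle

\section{Introduction}

Call a Radon measure $\mu$ on $\R^2$ \emph{$1$-rectifiable} if it is carried by countably many rectifiable curves, and \emph{purely $1$-unrectifiable} if every rectifiable curve is $\mu$-null. Absolute continuity with respect to $\calH^1$ is not required. According to a conjecture of P. Jones, rectifiability in this generality should be detected by a weighted sum of $\beta$-numbers. The candidate introduced by M. Badger and R. Schul \cite{BS1} is
\[
J_1(x) := \sum_{k \geq 0} \beta_{2,\mu}^2(3Q_k(x)) \frac{2^{-k}}{\mu(Q_k(x))},
\]
where $Q_k(x)$ is the dyadic square of side-length $2^{-k}$ containing $x$. The coefficients go back to Jones \cite{Jo} and David--Semmes \cite{DS}.

\begin{definition}[$\beta$-numbers]
Let $1 \leq p < \infty$, and let $W$ be a square or a ball with $\mu(W) > 0$. Write $d_L(y)$ for the distance from $y$ to a line $L$, and set
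\[
w_{p,\mu}(W) := \inf_L \|d_L\|_{L^p(\mu|_W)}, \qquad \beta_{p,\mu}(W) := \frac{w_{p,\mu}(W)}{\mu(W)^{1/p} \diam W}.
\]
\end{definition}

Badger and Schul \cite{BS1} proved that a $1$-rectifiable measure has finite $J_1$ and positive lower density $\Theta^1_*(\mu,x) = \liminf_{r \to 0} \mu(B(x,r))/(2r)$ almost everywhere. For pointwise doubling measures, the finiteness of $J_1$ is also sufficient \cite[Theorem E]{BS3}. Martikainen and Orponen \cite{MO} showed that it is not sufficient in general: there is a probability measure with $J_1 \leq \epsilon$ on its support and $\Theta^1_* = 0$ almost everywhere.

That measure is exposed by its density. So the example leaves open whether the two necessary conditions are sufficient \emph{together} and, more generally, whether some other combination of masses and $\beta$-numbers characterises rectifiability. Our main result answers both questions in the negative.

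\begin{thm}\label{main}
There exist Radon probability measures $\nu,\mu$ supported on $[0,1]^2$, and a homeomorphism $\Phi \colon \spt \nu \to \spt \mu$ with $\Phi_\sharp \nu = \mu$, such that:
\begin{itemize}
\item[(i)] $\spt \nu$ is contained in one rectifiable curve, and $\mu$ is purely $1$-unrectifiable.
\item[(ii)] $\mu(Q_k(\Phi x)) = \nu(Q_k(x))$ for all $x \in \spt \nu$ and $k \geq 0$.
\item[(iii)] For every $1 \leq p < \infty$, uniformly in $x \in \spt \nu$,
\[
\lim_{k \to \infty} \frac{\mu(3Q_k(\Phi x))}{\nu(3Q_k(x))} = \lim_{k \to \infty} \frac{\beta_{p,\mu}(3Q_k(\Phi x))}{\beta_{p,\nu}(3Q_k(x))} = 1.
\]
\end{itemize}
\end{thm}

Consider any condition on the three sequences $\mu(Q_k(x))$, $\mu(3Q_k(x))$ and $\beta_{p,\mu}(3Q_k(x))$ which survives multiplying their terms by positive factors tending to $1$. If the condition holds almost everywhere for all $1$-rectifiable measures, then it holds for $\nu$, and therefore for the purely $1$-unrectifiable measure $\mu$. So no such condition characterises $1$-rectifiability. We do not know whether the ratios in (iii) can be made identically $1$.

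Let us compare this with what is known. Badger and Schul \cite[Theorem A]{BS3} did characterise general $1$-rectifiable measures, using the lower density and \emph{anisotropic} $\beta$-numbers. These test one line against many nearby squares, each normalised separately; see also the survey \cite{Ba}. Theorem \ref{main} shows that information of this additional kind is indispensable. The ordinary $\beta_2$-numbers do suffice for measures with positive and finite upper density, by Tolsa \cite{To1} and Azzam--Tolsa \cite{AT}; see Edelen--Naber--Valtorta \cite{ENV} for an extension. Counterexamples to other specific square function criteria are due to Tolsa \cite{To2} ($\beta_p$-numbers with $p \neq 2$) and Azzam--Tolsa--Toro \cite{ATT} ($\alpha$-numbers).

For $J_1$ itself, we can keep the uniform bound of \cite{MO} and determine how much mass the balls can have. The next theorem has the simplest construction, and we prove it first.

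\begin{thm}\label{thick}
Let $\varphi \colon (0,1] \to (0,1]$ be non-decreasing, with $\varphi(1) = 1$, $\varphi(r)/r$ non-increasing, and
\begin{equation}\label{divergence}
\int_0^1 \frac{dr}{\varphi(r)} = \infty.
\end{equation}
Let $\omega \colon (0,1] \to [1,\infty)$ satisfy $\omega(r) \to \infty$ as $r \to 0$, and let $\epsilon > 0$. There is a purely $1$-unrectifiable Radon probability measure $\mu$ on $[0,1]^2$ such that, for all $x \in \spt \mu$:
\begin{itemize}
\item[(i)] $J_1(x) \leq \epsilon$ and $\displaystyle \int_0^1 \beta_{2,\mu}^2(B(x,r)) \frac{dr}{\mu(B(x,r))} \leq \epsilon$.
\item[(ii)] $\varphi(r) \lesssim \mu(B(x,r)) \lesssim \omega(r)\varphi(r)$ for $0 < r \leq 1$.
\end{itemize}
Both functions in (i) remain bounded on $\spt \mu$ if $\beta_{2,\mu}^2$ is replaced by $\beta_{p,\mu}^q$, for any $1 \leq p < \infty$ and $q > 0$.
\end{thm}

For instance, $\varphi(r) = r\log(e/r)$ gives $\Theta^1_* = \infty$ on the whole support. Both bounds in (ii) are optimal. If \eqref{divergence} fails, the lower bound makes the side-lengths $\ell(Q) \leq 1$ of the dyadic squares meeting $\spt \mu$ summable, and then $\mu$ is $1$-rectifiable by \cite[Theorem B]{BS2}. If $\omega$ is bounded, then $\mu$ is doubling, and $J_1 < \infty$ implies rectifiability.

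In the opposite direction, we find the optimal rate at which the lower density can vanish. The main theorem of \cite{MO} is the case $\eta \equiv 1$ of part (i) below.

\begin{thm}\label{thin}
Let $\eta \colon (0,1] \to (0,1]$ be non-decreasing.
\begin{itemize}
\item[(i)] If $\int_0^1 \eta(r)\,dr/r = \infty$ and $\epsilon > 0$, there is a Radon probability measure $\mu$ on $[0,1]^2$ with $J_1 \leq \epsilon$ on $\spt \mu$ and
\[
\liminf_{r \to 0} \frac{\mu(B(x,r))}{r\eta(r)} = 0 \quad \text{for $\mu$-a.e. } x.
\]
\item[(ii)] If $\int_0^1 \eta(r)\,dr/r < \infty$ and $\mu$ is any Radon measure on $\R^2$, this $\liminf$ is infinite at $\mu$-a.e. $x$ with $J_1(x) < \infty$.
\end{itemize}
\end{thm}

The proof of Theorem \ref{main} relies on alignment with the dyadic grid, but the phenomenon does not. Our last result is its continuous analogue.

\begin{thm}\label{cont}
There exist Radon probability measures $\nu,\mu$ supported on $[0,1]^2$, and a homeomorphism $\Phi \colon \spt \nu \to \spt \mu$ with $\Phi_\sharp \nu = \mu$, such that:
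\begin{itemize}
\item[(i)] $\spt \nu$ is contained in one rectifiable curve, and $\mu$ is purely $1$-unrectifiable.
\item[(ii)] For every $1 \leq p < \infty$, uniformly in $x \in \spt \nu$,
\[
\lim_{r \to 0} \frac{\mu(B(\Phi x,r))}{\nu(B(x,r))} = \lim_{r \to 0} \frac{\beta_{p,\mu}(B(\Phi x,r))}{\beta_{p,\nu}(B(x,r))} = 1.
\]
\end{itemize}
\end{thm}

The examples in Theorems \ref{thick} and \ref{thin}(i) are built from the basic configuration of \cite{MO}, a stack of light segments above a heavy one. Theorems \ref{main} and \ref{cont} use a different mechanism. It is a version of the classical Venetian blind construction, with weights that hide the gaps between the slats.

\subsection{Notation}
Balls are open, and $\calD$ is the family of half-open dyadic squares. The side-length of $Q$ is $\ell(Q)$, and $3Q$ is its concentric triple; the same notation applies to intervals. We write $A \lesssim B$ or $A = O(B)$ if $|A| \leq CB$, and $A \sim B$ if $A \lesssim B \lesssim A$. The constant $C$ is absolute unless we say otherwise. We use without comment that a continuum of finite length is a rectifiable curve, and that a bounded sequence of continua with bounded lengths has a subsequence converging to such a continuum in the Hausdorff metric \cite[Chapter 3]{Fa}.

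\section{Proof of Theorem \ref{thick}}

We begin with a test for pure unrectifiability, which will serve three of our constructions. It rests on Jones' theorem \cite{Jo}: if $\Gamma \subset \R^2$ is a rectifiable curve, then
\begin{equation}\label{jones}
\sum_{Q \in \calD,\, Q \cap \Gamma \neq \emptyset} \beta_\Gamma(3Q)^2\ell(Q) < \infty, \qquad \beta_\Gamma(3Q) := \inf_L \sup_{y \in \Gamma \cap 3Q} \frac{d_L(y)}{\diam 3Q}.
\end{equation}

\begin{definition}
A \emph{tripod} $\tau$ of \emph{size} $r(\tau)$ consists of three Borel sets of positive $\mu$-measure, its \emph{legs}, such that their union has diameter at most $r(\tau)$ and no strip of width $r(\tau)/1000$ meets all three.
\end{definition}

\begin{lemma}\label{tripods}
Let $\mu$ be a Radon probability measure, and let $\calP_1,\calP_2,\ldots$ be successively finer finite Borel partitions of $\spt \mu$. Suppose that each $P \in \calP_t$ comes with a finite family $\calT(P)$ of tripods, whose legs are subsets of $P$ and unions of members of $\calP_{t+1}$. Assume that:
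\begin{itemize}
\item[(a)] $\sum_{\tau \in \calT(P)} r(\tau) \geq g_t\,\mu(P)$ for $P \in \calP_t$, where $g_t \geq 0$ and $\sum_t g_t = \infty$;
\item[(b)] $\sum_{\tau \in \calT(P)} \sum_{U \text{ leg of } \tau} \frac{r(\tau)}{\mu(U)} 1_U \lesssim 1$ for all $P$;
\item[(c)] each $Q \in \calD$ meets $\lesssim 1$ tripods with size in $(\ell(Q)/2,\ell(Q)]$.
\end{itemize}
Then $\mu$ is purely $1$-unrectifiable.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a rectifiable curve, and let $K_t$ be the union of those $P \in \calP_t$ which meet $\Gamma$. Consider the tripods belonging to these sets $P$, for all $t$.

If $\Gamma$ meets all the legs of $\tau$, choose $Q \in \calD$ containing a point of $\Gamma$ on a leg, with $r(\tau) \in (\ell(Q)/2,\ell(Q)]$. Then $\beta_\Gamma(3Q) \gtrsim 1$. By (c) and \eqref{jones}, the sizes of such tripods have a finite sum.

Every other tripod has a leg contained in $K_t \setminus K_{t+1}$. By (b), their sizes add up to $\lesssim \sum_t \mu(K_t \setminus K_{t+1}) \leq 1$. Now (a) gives $\sum_t g_t\mu(K_t) < \infty$. Since $\mu(\Gamma) \leq \mu(K_t)$ for all $t$, we get $\mu(\Gamma) = 0$.
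\end{proof}

\subsection{The construction}
Put $a_k = \lfloor \log_2(2^k\varphi(2^{-k})) \rfloor$. Then $a_0 = 0$ and $a_k - a_{k-1} \in \{0,1\}$. With $F = \{k \geq 1 : a_k = a_{k-1}\}$, we have
\[
\tfrac12\varphi(2^{-k}) < 2^{a_k - k} = 2^{-|F \cap [1,k]|} \leq \varphi(2^{-k}).
\]
Since $\sum_{k \notin F} 2^{-a_k} \leq 2$, condition \eqref{divergence} gives $\sum_{k \in F} 2^{-k}/\varphi(2^{-k}) = \infty$. The terms of this series are non-increasing and at most $1$.

A \emph{run of order $m$} is a set of $(2^m+2)(m+1)$ consecutive elements of $F$. We choose runs $F_1,F_2,\ldots$, each lying to the right of the previous one. Write $m_n$ for the order of $F_n$, and
\[
N_n = 2^{m_n}, \qquad \rho_n = 2^{-\max F_n}, \qquad t_n = \rho_n/\varphi(\rho_n), \qquad \rho_0 = t_0 = 1.
\]
Fix a large integer $m_0$, and treat the orders $m = m_0,m_0+1,\ldots$ in turn. The first run $F_n$ of order $m$ starts so late that $\omega(r) \geq 2^{m+1}$ for $r \leq 2^{-\min F_n}$. We then add adjacent runs of order $m$ until their numbers $t_n$ first sum to at least $1$. This does happen, because the series above diverges and has monotone terms. Thus
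\begin{equation}\label{tsum}
\sum_{n : m_n = m} t_n \geq 1 \quad \text{and} \quad \sum_{n : m_n = m} t_{n-1} \leq 3.
\end{equation}
For $0 \leq j \leq N_n+1$, let $k_{n,j}$ be the $(j+1)(m_n+1)$-th element of $F_n$, and let $r_{n,j} = 2^{-k_{n,j}}$. Each term of the sequence
\[
\rho_{n-1},\ r_{n,0},\ r_{n,1},\ \ldots,\ r_{n,N_n+1} = \rho_n
\]
is at least $2N_n$ times the next one.

Take independent random variables $\xi_k$, $k \in F$, and $j_n$, $n \geq 1$. The $\xi_k$ are uniform on $\{0,1\}$. The variable $j_n$ equals $\infty$ with probability $1/2$, and is otherwise uniform on $\{1,\ldots,N_n\}$. Put $h_n = r_{n,j_n}$, with $r_{n,\infty} := 0$. Let $Z$ consist of the first $m_n+1$ elements of each $F_n$, except that we take only the first $m_n+1-m_{n-1}$ when $n \geq 2$ and $j_{n-1} = \infty$. We define $\mu$ to be the distribution of
\[
x = \Big( \sum_{k \in F \setminus Z} \xi_k 2^{-k},\ \sum_{n \geq 1} h_n \Big).
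\]
The support of $\mu$ is the set of all possible values of $x$. Both binary expansions have infinitely many zeros, so their first $k$ digits determine $Q_k(x)$, and conversely.

Write $\mu(Q_k(x)) = \theta_k(x)2^{-|F \cap [1,k]|}$. The factor $\theta_k(x)$ starts at $1$, and doubles at each $k \in Z$. By induction on $n$, it equals $2N_n$ at $k = k_{n,0}$. It then decreases by $1$ at each $k_{n,j}$ with $1 \leq j \leq N_n$ and $j < j_n$, and drops to $1$ at $k_{n,j_n}$ if $j_n < \infty$. So it ends the run with the value $N_n$ or $1$, and the definition of $Z$ brings either value to $2N_{n+1}$. In particular,
\begin{align}
1 \leq \theta_k(x) \leq 2N_n &\quad \text{if } k < \min F_{n+1}, \label{W1}\\
\theta_k(x) \geq N_n &\quad \text{if } k_{n,0} \leq k \leq k_{n+1,0} \text{ and } 2^{-k} > h_n(x). \label{W2}
\end{align}
Claim (ii) follows from \eqref{W1} and the choice of the starting points of the runs.

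\subsection{The estimate for the square functions}
Fix $p$ and $q$; constants in this subsection may depend on them. Fix $x \in \spt \mu$ and $n \geq 1$, and abbreviate $N = N_n$, $r_j = r_{n,j}$, $h = h_n(x)$. We show that the scales $\rho_n < r \leq \rho_{n-1}$ contribute
\begin{equation}\label{goal}
\lesssim N^{-\kappa}t_{n-1}, \qquad \kappa = \min\{1/2,\, q/(2p)\},
\end{equation}
to both square functions. By \eqref{tsum}, the total is then $\lesssim 2^{-\kappa m_0}$. This proves (i), for $m_0$ large, and the last assertion of the theorem.

Let $L$ be the horizontal line at height $\sum_{i<n} h_i(x)$. Let the \emph{layer} $E_j$ consist of the points of $\spt \mu$ with $j_n = j$ and with the same $j_1,\ldots,j_{n-1}$ as $x$. Since $\sum_{i>n} h_i \leq \rho_n/N$, the points of $E_j$ lie at heights in $[r_j,r_j+\rho_n/N]$ above $L$. The rest of $\spt \mu$ is more than $3\rho_{n-1}$ away from the layers. Moreover, the computation of $\theta_k$ gives
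\begin{equation}\label{W3}
\mu(E_j \cap Q) \leq \varphi(\ell(Q)) \quad \text{for } j \leq N,\ Q \in \calD,\ \rho_n \leq \ell(Q) \leq r_0.
\end{equation}
Let $x'$ be the point obtained from $x$ by changing $j_n$ to $\infty$. It is lower than $x$ by exactly $h$, and the first coordinates of $x$ and $x'$ have the same digits up to position $\max F_n$.

Let $W$ be either $B(x,r)$ or, when $r = 2^{-k}$, the square $3Q$ with $Q = Q_k(x)$. In both cases $W \subset B(x,3r)$. The weights $r/\mu(Q)$ and $r/\mu(B(x,r))$ are $\lesssim t_{n-1}$.

For $r \geq r_0$, the line $L$ gives $\beta_{p,\mu}(W) \leq r_0/(Nr)$. These scales contribute $\lesssim N^{-q}t_{n-1}$, so assume from now on that $\rho_n < r < r_0$. If $W$ meets just one layer, then $\beta_{p,\mu}(W) \leq \rho_n/(Nr)$. If $r \geq h$ and $\mu(W) \gtrsim A\varphi(r)$, then the line $L$ and \eqref{W3} give
\begin{equation}\label{betaA}
\beta_{p,\mu}(W) \lesssim \frac{\rho_n}{Nr} + A^{-1/p}\gamma(r), \qquad \gamma(r) := \sum_{1 \leq j \leq N,\ r_j \leq 5r} \frac{r_j}{r}.
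\end{equation}
The terms $\rho_n/(Nr)$ contribute $\lesssim N^{-q}t_{n-1}$ in total, and we ignore them below. Note that $\gamma \lesssim 1$, and that both $\int \gamma^q\,dr/r$ and $\sum_k \gamma(2^{-k})^q$ are $\lesssim N$.

Consider first the dyadic squares. If $r < h$, then $3Q$ lies between the heights $h/2$ and $2h$ above $L$, and meets just one layer. If $r = h$, then $3Q$ contains $Q_k(x')$. By \eqref{W2} we may take $A = N$, and this scale contributes $\lesssim N^{-q/p}t_{n-1}$. If $r > h$, then \eqref{W2} applies to $Q$ itself. So $A = N$ again, and the weight improves to $\lesssim t_{n-1}/N$. These scales also contribute $\lesssim N^{-q/p}t_{n-1}$.

Next consider the balls. If $r \leq (1-1/N)h$, then $B(x,r)$ meets just one layer. For $(1-1/N)h < r < (1+N^{-1/2})h$, the trivial bound $\beta_{p,\mu} \leq 1$ gives a contribution $\lesssim N^{-1/2}t_{n-1}$. For larger $r$, we have
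\[
B(x,r) \supset B(x',s), \qquad s = r - \big(1+\tfrac{1}{2N}\big)h \geq \tfrac14 N^{-1/2}r.
\]
Since $s/4 \geq r_{n+1,0}$, we can use \eqref{W2} at $x'$ to get
\[
\mu(B(x,r)) \gtrsim N\varphi(s) \geq N(s/r)\varphi(r).
\]
For $r \leq 2h$, take $A = N^{1/2}$; the contribution is $\lesssim N^{-q/(2p)}t_{n-1}$. For $r > 2h$, we have $s \sim r$. Then $A = N$, the weight is $\lesssim t_{n-1}/N$, and the contribution is $\lesssim N^{-q/p}t_{n-1}$. This proves \eqref{goal}.

\subsection{Pure unrectifiability}
We apply Lemma \ref{tripods}. Let $\calP_n$ be the partition of $\spt \mu$ by the dyadic squares of side-length $\rho_{n-1}$. Fix $P \in \calP_n$, and use the notation above for a point of $P$.

Let $1 \leq j \leq N$, and let $Q$ be a dyadic square of side-length $2r_j$ meeting $P \cap E_\infty$. Since $k_{n,j} \in F \setminus Z$, the lower left corners of all four children of $Q$ belong to $\spt \mu$. Take the dyadic squares of side-length $r_j/16$ at these corners for the two lower children and one upper child. Their intersections with $\spt \mu$ form a tripod of size $\ell(Q)$. These tripods clearly satisfy (c).

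The lower legs have measure $\gtrsim N\varphi(r_j) \geq Nr_j$ by \eqref{W2}, and a point lies in at most $N$ of them. The upper legs have measure $\gtrsim r_j$ and are disjoint. This gives (b).

For fixed $j$, the squares $Q$ cover $P \cap E_\infty$, which has measure $\mu(P)/2$. Each of them satisfies $\mu(Q) \leq 2N\ell(Q)/t_n$ by \eqref{W1}. Summing over $j$ gives (a) with $g_n = t_n/4$, and $\sum t_n = \infty$ by \eqref{tsum}. Theorem \ref{thick} is proved.

\section{Proof of Theorem \ref{main}}

The measure $\nu$ will consist of small squares, called beads, strung on horizontal segments. To obtain $\mu$, we lift the beads onto a Venetian blind, which takes much longer to traverse. The masses are so uneven that a square $3Q$ only registers its heaviest beads. The main point is to order the masses so that these beads are the same for both measures.

\subsection{A finite configuration}
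Fix $n \geq 1$, and put
\[
T = 2^n, \quad M = 2^{n+10}, \quad b = M^{-T-1}, \quad \lambda = 2(n/b)^n, \quad \calA = \{2,3,\ldots,M-3\}.
\]
Note that $|\calA|^i \geq M^i/2$ for $i \leq T$. For a word $a = (a_1,\ldots,a_T) \in \calA^T$, define
\[
u(a) = \sum_{i=1}^T a_iM^{-i}, \qquad v(a) = \frac{1}{32}\sum_{i \text{ odd}} a_iM^{-i}.
\]
The \emph{depth} of $a$ is the last index $i$ with $a_i \neq M/2$, or $0$ if there is none. List the words in order of increasing depth. Among words of the same depth $i \geq 1$, those with smaller $|a_i - (M-1)/2|$ come first. Other ties are broken arbitrarily.

Let $\pi$ be the probability on $\calA^T$ for which each word has $1/\lambda$ times the mass of its predecessor. The words following any word $e$ then have total mass at most $2\pi(e)/\lambda$.

\begin{lemma}\label{visible}
Let $I \subset [0,1)$ be a dyadic interval.
\begin{itemize}
\item[(i)] The numbers $v(a)$ with $u(a) \in I$ lie in a single dyadic interval of length $\ell(I)$.
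\item[(ii)] If $u(a) \in I$, and $e$ is the first word with $u(e) \in 3I$, then $|v(a) - v(e)| \leq \ell(I)$.
\end{itemize}
\end{lemma}

\begin{proof}
The number $32v(a)$ arises from $u(a)$ by setting the binary digits in certain fixed positions to zero. This proves (i).

For (ii), assume that $a \neq e$, and let $i$ be the first index with $a_i \neq e_i$. Since $|u(a) - u(e)| < 2\ell(I)$,
\[
|v(a) - v(e)| \leq \tfrac{1}{32}(|a_i - e_i| + 1)M^{-i} \leq \tfrac{1}{32}(2\ell(I) + 2M^{-i}).
\]
This suffices if $\ell(I) \geq M^{-i}/8$. We show that the opposite inequality is impossible.

Suppose that $\ell(I) < M^{-i}/8$, so that $|u(a) - u(e)| < M^{-i}/4$. Then $i < T$, and $u(a)$, $u(e)$ lie in adjacent $M$-adic intervals $G \supset I$ and $G'$ of length $M^{-i}$. Their common endpoint $z$ is also an endpoint of $I$, because $3I$ meets $G'$.

Divide $G$ and $G'$ into \emph{tiles} of length $M^{-i-1}$, numbered from $z$ outwards. By the definition of $\calA$, the first two tiles on each side contain no values of $u$. Hence $\ell(I) > 2M^{-i-1}$, and $3I$ is a union of tiles. Let $u(e)$ lie in the $s$-th tile of $G'$. Then $3 \leq s \leq M/4+1$, so $e$ has depth at least $i+1$.

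The interval $3I$ extends twice as far into $G$ as into $G'$, so it contains the $(s+1)$-th tile of $G$. The digit $c$ of this tile belongs to $\calA$, and is closer to $(M-1)/2$ than $e_{i+1}$ is. Therefore the word $(a_1,\ldots,a_i,c,M/2,\ldots,M/2)$ precedes $e$, and its $u$-value lies in $3I$. This contradicts the choice of $e$.
\end{proof}

\subsection{The measures}
Let $\Theta = \Theta_n$ be a power of $2$ with $\Theta \geq M^T/\min \pi$. The construction has stages $n = 1,2,\ldots$, and stage $n$ consists of $2^{-n}\Theta_n$ \emph{cycles}. A cycle acts on a finite family of pairs $(S,S')$ of dyadic squares of equal size, called \emph{beads}. Each pair carries a mass $m$. We start from $S = S' = [0,1)^2$ and $m = 1$.

In a cycle of stage $n$, each pair is treated as follows. Let $j \geq 2$ be minimal with $2^j\ell(S) \geq 4nm/\Theta$. Divide $S$ into $4^j$ dyadic squares. In the lower left corner of each, place a dyadic square $C$, called a \emph{cell}, with mass $4^{-j}m$ and with $\Theta \leq 4^{-j}m/\ell(C) < 2\Theta$. Then
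\begin{equation}\label{cellsize}
\ell(C) \leq 2^{-j}\ell(S)/(4n).
\end{equation}
Place cells $C'$ at the same positions in $S'$. If $z,z'$ are the lower left corners of $C,C'$, the new pairs of beads are
\[
z + \ell(C)\big[(u(a),0) + [0,b)^2\big] \quad \text{and} \quad z' + \ell(C)\big[(u(a),v(a)) + [0,b)^2\big],
\]
with masses $\pi(a)4^{-j}m$, for $a \in \calA^T$.

The new beads are dyadic squares, and their closures lie in their cells. By induction, in either picture, each bead or cell $R$ is more than $2\ell(R)$ away from the other beads or cells, respectively, of the same cycle. The unprimed squares define $\nu$, the primed squares define $\mu$, and the pairing defines $\Phi$.

Let $S' = S + \tau$ be a pair produced in stage $n$. The next cycle puts cells at the same positions in $S$ and $S'$. So \eqref{cellsize} gives
\begin{equation}\label{F1}
|\Phi(y) - y - \tau| \leq \ell(S)/n, \qquad y \in S \cap \spt \nu.
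\end{equation}
Also, the $16$ dyadic grandchildren of $S$ have equal mass, and every line is at distance $\gtrsim \ell(S)$ from one of them. Hence
\begin{equation}\label{F2}
\|d_L\|_{L^p(\nu|_S)} \gtrsim \ell(S)\nu(S)^{1/p} \quad \text{for all lines } L.
\end{equation}

\subsection{Comparison of masses and $\beta$-numbers}
Fix $x \in \spt \nu$ and $k \geq 1$, and let $Q = Q_k(x)$, $Q' = Q_k(\Phi x)$. There is exactly one cycle in which the input bead $S \ni x$ and the cell $C \ni x$ satisfy $b\ell(C) \leq 2^{-k} < \ell(S)$. Its stage $n$ tends to infinity with $k$, uniformly in $x$. Each new bead of this cycle is either contained in $3Q$ or disjoint from it, and similarly for $3Q'$.

Suppose first that $2^{-k} \geq \ell(C)$. Then $3Q$ and $3Q'$ meet the supports only inside $S$ and $S'$, and they contain corresponding cells. So do $Q$ and $Q'$, whence $\nu(Q) = \mu(Q')$. In each cell contained in $3Q$, call the bead of the very first word \emph{leading}.

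Suppose next that $2^{-k} < \ell(C)$. Then $3Q$ and $3Q'$ meet the supports only inside $C$ and $C'$. Rescale these cells to the unit square, and let $I$ be the horizontal projection of $Q$. By Lemma \ref{visible}(i), both $Q$ and $Q'$ contain exactly the beads with $u(a) \in I$. So $\nu(Q) = \mu(Q')$ again, and claim (ii) is proved. The square $3Q$ contains exactly the beads with $u(a) \in 3I$; call the first of them \emph{leading}. The square $3Q'$ contains only beads with $u(a) \in 3I$. By Lemma \ref{visible}(ii), it contains the partner of the leading bead.

In both cases, let $U \subset 3Q$ be the union of the leading beads, and let $U' \subset 3Q'$ be the union of their partners. Then $U' = U + \tau$ for a single vector $\tau$. Within each cell, the rest of $3Q$ or $3Q'$ has at most $2/\lambda$ times the mass of the leading bead. Thus both $\nu(3Q)$ and $\mu(3Q')$ equal $(1+O(1/n))\nu(U)$.

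Let $p \leq n$, and write $A(L) = \|d_L\|_{L^p(\nu|_U)}$ for a line $L$. By \eqref{F2}, we have $A(L) \gtrsim b\ell(C)\nu(U)^{1/p}$. Then \eqref{F1} gives
\[
\|d_{L+\tau}\|_{L^p(\mu|_{U'})} = (1+O(1/n))A(L).
\]
The function $d_L$ varies by at most $2\ell(C)$ on a cell, and $(2/\lambda)^{1/p} \leq b/n$. Therefore
\[
\|d_L\|_{L^p(\nu|_{3Q \setminus U})} \leq (2/\lambda)^{1/p}\big(A(L) + 2\ell(C)\nu(U)^{1/p}\big) \lesssim A(L)/n.
\]
The same bound holds for $\|d_{L+\tau}\|_{L^p(\mu|_{3Q' \setminus U'})}$. So both $w_{p,\nu}(3Q)$ and $w_{p,\mu}(3Q')$ equal $(1+O(1/n))\inf_L A(L)$, and this infimum is positive. Claim (iii) follows.

\subsection{Conclusion of the proof}
For each unprimed bead $S$, draw its left edge and the bottom edges of its $2^j$ rows of squares. This comb contains the lower left corners of the new beads inside $S$. By the minimality of $j$, its length is $\lesssim \ell(S) + nm/\Theta$.

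The side-lengths of the beads produced in one cycle add up to at most $\sum_C \ell(C) \leq 1/\Theta$. So all the combs together have length $\lesssim 1 + \sum_n n2^{-n}$. The combs drawn in the first $t$ cycles form a continuum. These continua converge to a rectifiable curve containing $\spt \nu$.

To see that $\mu$ is purely $1$-unrectifiable, let $\calP_t$ be the partition of $\spt \mu$ by the cells of the $t$-th cycle. Fix such a cell $C'$. For each $1 \leq i < T$ and $(a_1,\ldots,a_i) \in \calA^i$, consider the three words which begin with
\[
(a_1,\ldots,a_i,M/4), \qquad (a_1,\ldots,a_i,3M/4), \qquad (a_1,\ldots,a_i \pm 1,M/4)
\]
and continue with the digit $M/2$. The sign is chosen so that $a_i \pm 1 \in \calA$.

Put $r = M^{-i}\ell(C')$. The corners of the three beads form a triangle with two sides of horizontal extents $r/2$ and $r$. One of these sides has slope $0$, and the other has slope $1/32$. The triangle has area $r^2/128$, so its width is at least $r/128$. The beads have side-length at most $r/M^2$. Hence their intersections with $\spt \mu$ form a tripod of size $2r$.

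The tripod meets the dyadic square of side-length $r$ determined by $C'$ and $a_1,\ldots,a_i$. Distinct tripods give distinct squares, so (c) of Lemma \ref{tripods} holds. There are at most $M^T$ tripods in $C'$, and each leg has measure at least $\Theta\ell(C')\min \pi \geq M^T\ell(C')$. This gives (b). Finally, the sizes add up to at least
\[
(T-1)\ell(C') \geq 2^n\mu(C')/(4\Theta_n).
\]
So each stage contributes at least $1/4$ to $\sum g_t$, and (a) holds. Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{thin}}

\subsection{The example}
We follow the construction of \cite{MO}, but let the densities of the light segments vary. Assume that $\epsilon \leq 1/2$, and put $\Theta_n = 2^n/\epsilon$. A \emph{cell} of generation $n$ is a dyadic square $C$ with a mass $\Theta\ell(C)$, where $\Theta = \Theta(C) \geq \Theta_n$. Start with one sufficiently small cell of mass $1$ in $[0,1)^2$.

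Given a cell $C$ of generation $n$, let $r_j = 4^{-j}\ell(C)$ and $\delta_j = \eta(r_j/2)/n \leq 1$. Since $\sum \delta_j = \infty$, we can choose $N$ with
\[
\Theta/4 \leq \delta_1 + \cdots + \delta_N \leq \Theta/2.
\]
Put density $\delta_j$ on the horizontal segment across $C$ at height $r_j$, for $1 \leq j \leq N$. Spread the remaining mass uniformly on the bottom edge, where the density is then at least $\Theta/2$.

Cut all these segments into pieces of length $r_N/16$. Replace each piece by a cell of generation $n+1$ with the same mass, whose lower left corner is the left endpoint of the piece. The new cells in $C$ have a common side-length $s \leq r_N/100$, so small that all their masses are at least $\Theta_{n+1}s$. Each cell $C$ is more than $2\ell(C)$ away from the others of its generation. Let $\mu$ be the limit measure.

If $x$ lies in a new cell on the $j$-th light segment, then $B(x,r_j/2)$ meets only cells on that segment. Hence $\mu(B(x,r)) \leq 4r\eta(r)/n$ for $r = r_j/2$. The light segments carry at least a quarter of the mass of every cell. So for $\mu$-a.e. $x$ this happens for infinitely many $n$.

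To estimate $J_1$, fix $x \in C \cap \spt \mu$. Let $h$ be the height of the segment carrying the new cell of $x$, and let $Q \ni x$ be dyadic with $s < r := \ell(Q) \leq \ell(C)$. If $r < \max\{h,r_N\}$, then $3Q$ meets the cells of only one segment, and $\beta_{2,\mu}(3Q) \leq s/r$. Otherwise, $3Q$ contains a dyadic square of side-length $r$ standing on the bottom edge of $C$. That square has mass at least $\Theta r/2$, and testing with the bottom line gives
\[
\beta_{2,\mu}^2(3Q) \lesssim \Big(\frac{s}{r}\Big)^2 + \frac{1}{\Theta}\sum_{j \leq N,\ r_j < 3r} \delta_j\Big(\frac{r_j}{r}\Big)^2.
\]
Since $\mu(Q) \geq \Theta_{n+1}s$, the terms $(s/r)^2$ contribute $\lesssim 1/\Theta_{n+1}$ to $J_1(x)$. For $r > h$ we have $\mu(Q) \geq \Theta r/2$, so the second terms contribute $\lesssim \Theta^{-2}\sum_{j \leq N} \delta_j \leq 1/\Theta$. For $r = h = r_i$, the second term is $\lesssim \delta_i/\Theta$, because the $\delta_j$ are non-increasing. As $\mu(Q) = \delta_ir$, its contribution is again $\lesssim 1/\Theta$.

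The squares larger than the first cell contribute $\lesssim 1/\Theta_1$. Altogether $J_1(x) \lesssim \sum_n 1/\Theta_n = \epsilon$, which proves (i) after adjusting $\epsilon$.

\subsection{Optimality}
We use the following special case of the travelling salesman construction of Badger and Schul \cite[Proposition 3.6]{BS3}; see also \cite[Theorem C]{Na}.

\begin{proposition}\label{curve}
Let $r_k = 2^{-k}r_0$, and let $V_k \subset B(x_0,11r_0)$, $k \geq 0$, be non-empty finite $r_k$-separated sets. Assume that each point of $V_k$ is less than $11r_k$ away from $V_{k+1}$ and, if $k \geq 1$, from $V_{k-1}$. Assume that for $k \geq 1$ and $v \in V_k$, the set $(V_{k-1} \cup V_k) \cap B(v,3000r_k)$ lies within distance $\alpha_{k,v}r_k$ of a line. If $S = \sum_{k,v} \alpha_{k,v}^2r_k < \infty$, then the sets $V_k$ have a Hausdorff limit, which is contained in a continuum of length $\lesssim r_0 + S$.
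\end{proposition}

We will show that a typical set on which $J_1$ is finite can be approximated at scale $2^{-K}$ by a curve of length $O(K)$. The selection of points close to the approximating lines is in the spirit of Lerman \cite{Le} and \cite{BS3}. The absorption argument is reminiscent of Bishop--Jones \cite{BJ}.

Fix $M$, and let $G = \{x \in B(0,M) : J_1(x) \leq M\}$. Let $\mathcal G$ be the family of $Q \in \calD$ with $\ell(Q) \leq 1$ and $\mu(Q \cap G) \geq \mu(Q)/2 > 0$. Integrating $J_1$ over $G$ shows that
\[
\sum_{Q \in \mathcal G} \beta_{2,\mu}^2(3Q)\ell(Q) < \infty.
\]
Call $Q \in \mathcal G$ \emph{light} if $\mu(3Q) \leq \ell(Q)$. For such $Q$, let $L_Q$ be a minimising line for $\beta_{2,\mu}(3Q)$, and put $f_Q = 1_{3Q}\,(d_{L_Q}/\ell(Q))^2$. Then $\int f_Q\,d\mu \lesssim \beta_{2,\mu}^2(3Q)\ell(Q)$, so $\sum_Q f_Q < \infty$ almost everywhere.

Let $\delta > 0$ be a small absolute constant. By dyadic differentiation, almost all of $G$ is covered by countably many sets $E$ of the following kind. For some $k_0 \geq 0$, we have $\diam E < r_0 := 2^{-k_0-12}$, and every $x \in E$ satisfies
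\[
Q_k(x) \in \mathcal G \text{ for } k \geq k_0, \qquad \sum_{Q \text{ light},\ \ell(Q) \leq 2^{-k_0}} f_Q(x) \leq \delta.
\]
Fix such a set $E$, and let $r_k = 2^{-k}r_0$. Let $g_k$ be the sum of $f_Q$ over the light squares of side-lengths $2^{12}r_k$ and $2^{12}r_{k+1}$. Thus $\sum_k g_k \leq 2\delta$ on $E$. Choose maximal $4r_k$-separated sets $X_0 \subset X_1 \subset \cdots \subset E$.

\begin{lemma}\label{loglength}
For each $K \geq 1$, there is a continuum $\Gamma \supset X_K$ with $\diam \Gamma \geq 2r_0$ and $\calH^1(\Gamma) \leq C_EK$, where $C_E$ does not depend on $K$.
\end{lemma}

\begin{proof}
For $k < K$ and $z \in X_k$, let $\gamma_k(z)$ be the infimum of $g_k$ on $E \cap B(z,r_k)$. Choose a point of $E \cap B(z,r_k)$ at which $g_k \leq \gamma_k(z) + 2^{-k}\delta$, and let $V_k$ consist of the chosen points. Put $V_k = X_K$ for $k \geq K$. These sets satisfy the separation and distance conditions of Proposition \ref{curve}.

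For $1 \leq k \leq K$ and $v \in V_k$, let $Q \ni v$ be dyadic with $\ell(Q) = 2^{12}r_k$. Then $Q \in \mathcal G$ and $B(v,3000r_k) \subset 3Q$. If $Q$ is light, we use the line $L_Q$. Otherwise we take $\alpha_{k,v} = 3000$. The latter happens for $\lesssim m/r_k$ points $v \in V_k$, where $m$ is the measure of the $3$-neighbourhood of $E$.

For $k > K$, we reuse the lines of level $K$. So we may take $\alpha_{k,v} = 2^{k-K}\alpha_{K,v}$ for $k < K+12$, and $\alpha_{k,v} = 0$ afterwards. Apply the proposition, and attach a segment of length $2r_0$. We obtain a continuum $\Gamma \supset X_K$ with
\begin{equation}\label{absorb}
\calH^1(\Gamma) \lesssim r_0 + Km + \sum_{k=0}^K \sum_{v \in V_k} g_k(v)r_k < \infty.
\end{equation}

For $k \leq K$ and $z \in X_k$, the ball $B(z,r_k/2)$ contains length at least $r_k/2$ of $\Gamma$. For fixed $k$ these balls are disjoint, so $|X_k|r_k \leq 2\calH^1(\Gamma)$. Suppose that a point lies in several of these balls. Then the centre of the smallest one belongs to $E \cap B(z,r_k)$ for each of them. Hence
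\[
\sum_{k<K} \sum_{z \in X_k} \gamma_k(z)1_{B(z,r_k/2)} \leq 2\delta \quad \text{on } \R^2.
\]
Integrating over $\Gamma$ gives $\sum_{k<K}\sum_{z \in X_k} \gamma_k(z)r_k \leq 4\delta\calH^1(\Gamma)$. The errors $2^{-k}\delta$ and the level $k = K$ add $O(\delta\calH^1(\Gamma))$. So the double sum in \eqref{absorb} is $\lesssim \delta\calH^1(\Gamma)$, and it can be absorbed if $\delta$ is small enough.
\end{proof}

Now fix $A > 0$, and let $E_A$ be the set of $x \in E$ at which the $\liminf$ in the theorem is less than $A$. Let $K_0$ be large. By Vitali's covering theorem for Radon measures \cite[Theorem 2.8]{Ma}, almost all of $E_A$ is covered by disjoint closed balls $B_i$, centred in $E$, with radii $\rho_i < 8r_{K_0}$ and $\mu(B_i) \leq 2A\rho_i\eta(2\rho_i)$.

Define $K(i)$ by $8r_{K(i)} \leq \rho_i < 16r_{K(i)}$. If $K(i) \leq K$, then $B_i$ contains a ball of radius $\rho_i/2$ centred in $X_K$. So Lemma \ref{loglength} gives $\sum_{K(i) \leq K} \rho_i \leq 2C_EK$. With $\eta_K = \eta(32r_K)$, summation by parts yields
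\[
\mu(E_A) \leq 2A\sum_i \rho_i\eta_{K(i)} \leq 4AC_E\sum_{K \geq K_0} K(\eta_K - \eta_{K+1}).
\]
The last series converges, because $\sum \eta_K < \infty$. Letting $K_0 \to \infty$ shows that $\mu(E_A) = 0$. This proves (ii).

\section{Proof of the continuous case: Theorem \ref{cont}}

The boundary of a ball can cut through a bead, so we need a different construction. We use rigid slats whose density decays exponentially towards the tips.

\subsection{Two moves}
A \emph{piece} is a circle or a compact arc of a parabola. A \emph{system} consists of finitely many disjoint pieces $A$, a probability measure $\nu_*$ with positive continuous density with respect to length on their union, and rigid motions $R_A$ such that the sets $R_A(A)$ are disjoint. We put $\Phi_* = R_A$ on $A$, and $\mu_* = (\Phi_*)_\sharp\nu_*$. In both pictures, we require that no circular piece has its centre on the support. Then lines, and circles centred on the support, have measure zero.

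We modify a system by two kinds of moves. Each has a \emph{mesh} $s$, which may be taken as small as we like. Each begins by dividing every piece $A$ into arcs of equal length $s_A \in [s/2,s]$. Let $c_j$ be the midpoints of these arcs, in order, and let $m_j$ be their masses.

A \emph{reset} with density $\Theta$ replaces the $j$-th arc by finitely many disjoint translates of a short parabolic arc. They lie in $B(c_j,s/10)$ and have total length $m_j/\Theta$. Each has an endpoint on one segment, of length at most $m_j/\Theta$, issuing from $c_j$. The new pieces get the constant density $\Theta$ and inherit the motion $R_A$.

A \emph{tilt} depends on a small angle $\alpha$ and a large number $\Lambda$. Put $b = \alpha^{3/2}$. The model \emph{slat} consists of the circle $\{|y| = b\}$ and the two \emph{wings}
\[
\{y = (u,bu^2) : 2b \leq |y| \leq \tfrac12 - 10b\}.
\]
Give the wings the density $e^{-\Lambda|y|}$. Their mass is at most $e^{-2b\Lambda}$, which we assume to be less than $1/2$. Spread the rest of a unit mass uniformly on the circle.

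The tilt replaces the $j$-th arc of $A$ by a similar copy of the slat, with scale $s_A$, mass $m_j$ and centre $c_j$, whose axis is tangent to $A$. Its three pieces get the motion ``rotate by $\alpha$ about $c_j$, then apply $R_A$''. For small $s$, the discs $\bar B(c_j,(\frac12 - 10b)s_A)$ are disjoint, so the result is a system.

\subsection{Balls do not notice a tilt}

\begin{lemma}\label{tilt}
Let $i \geq 1$. Let $\alpha$ be small enough depending on $i$, and let $\Lambda$ be large enough depending on $\alpha$ and $i$. Then every system admits $\rho > 0$ with the following property. If $\tilde\nu,\tilde\mu,\tilde\Phi$ arise from the system by a tilt of sufficiently small mesh, then
\[
\Big|\frac{\tilde\mu(B(\tilde\Phi x,r))}{\tilde\nu(B(x,r))} - 1\Big| \leq \frac1i \quad \text{and} \quad \Big|\frac{w_{p,\tilde\mu}(B(\tilde\Phi x,r))}{w_{p,\tilde\nu}(B(x,r))} - 1\Big| \leq \frac1i
\]
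for all $x \in \spt \tilde\nu$, $0 < r \leq \rho$ and $1 \leq p \leq i$.
\end{lemma}

\begin{proof}
Choose $\rho$ so that the pieces are $10\rho$-separated in both pictures. We also require that, for each $c \in A$, the set $A \cap B(c,5\rho)$ is an arc along which the tangent turns by at most $\alpha$ and the density varies by a factor of at most $2$. For small mesh, the two balls only meet slats coming from one such arc.

Undo $R_A$, change coordinates, rescale by $1/s_A$, and multiply the measures by a constant. We may then assume that $x$ is on slat $0$, that this is the model slat, and that $m_j \in [1/2,2]$ for all relevant $j$. Now $\tilde\mu$ arises from $\tilde\nu$ by rotating each slat about its centre. The centres are at unit spacing along a curve whose direction is within $\alpha$ of the horizontal, so $|c_j| \geq (1-b)|j|$. For small mesh, we also have
\begin{equation}\label{second}
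|c_{\pm 1} \mp (1,0)| \leq b, \qquad |c_{j+1} - 2c_j + c_{j-1}| \leq b.
\end{equation}
Let $x'$ be $x$ rotated by $\alpha$ about $0$. Write $B = B(x,r)$, $B' = B(x',r)$, and $t = |x| = |x'| \leq \frac12 - 10b$.

\emph{Case 1: $r \leq t + 2b$.} The contributions of slat $0$ to $\tilde\nu|_B$ and $\tilde\mu|_{B'}$ are congruent. If there are no other contributions, we are done. So suppose that, in one of the pictures, the ball contains a point $y$ of a slat $j \neq 0$. For any such point,
\[
|y - c_j| > 1 - b - t - r \geq t - r + 19b \geq 17b.
\]
Thus $y$ is on a wing, and the density at $y$ is at most $2e^{-\Lambda(t-r+19b)}$.

Since $|y - c_j| \leq \frac12 - 10b$, the first inequality above also gives $r > 19b$. Hence $t > 17b$, and $x$ is on a wing. Consider the points $z$ of this wing with
\[
t - r + 5b \leq |z| \leq t - r + 6b.
\]
This range lies in $[3b,t]$, so the points form an arc of length at least $b$. The arc is contained in $B$, because $|x - z| \leq (1+b^2)(t - |z|) < r$. The density on it is at least $e^{-\Lambda(t-r+6b)}$.

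By compactness, the integral of $d_L$ with respect to length over any such parabolic arc is at least $c(b) > 0$, for all lines $L$. On the other hand, the other slats have length $\lesssim 1$ in the ball, and $d_L \leq 2$ there whenever $L$ meets the closed ball. Consequently, the other slats change the mass and $w_p$ by a relative amount at most $C(b)e^{-13b\Lambda/p}$. This is small for large $\Lambda$.

\emph{Case 2: $r > t + 2b$.} Let $O_j$ be the circle of slat $j$, and let $\sigma$ be the restriction of $\tilde\nu$ to the circles. It is also the restriction of $\tilde\mu$ to the circles. Put $E = B \cap B'$, so that $O_0 \subset E$. We show that the masses and the numbers $w_p$ of both $\tilde\nu|_B$ and $\tilde\mu|_{B'}$ exceed those of $\sigma|_E$ only by a factor close to $1$.

Let $j_- \leq 0 \leq j_+$ be the extreme indices of slats which meet $B \cup B'$ in either picture. For $j \neq 0$, the distance $|c_j - x|$ increases by at least $3/4$ when $|j|$ increases by one. The slats have radius less than $1/2$, and $|x - x'| \leq \alpha$. It follows that $O_j \subset E$ for $j_- < j < j_+$.

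We first dispose of the wings. If $O_k \subset E$, then
\begin{equation}\label{circle}
\|d_L\|_{L^p(\sigma|_{O_k})} \gtrsim b + d_L(c_k) \geq b(1 + d_L(c_k))
\end{equation}
for every line $L$. Each $j \in [j_-,j_+]$ is within one of such an index $k$. On slat $j$ we have $d_L \leq d_L(c_k) + 2$, and its wings have mass at most $2e^{-2b\Lambda}$. So the wings add $\lesssim e^{-2b\Lambda}\sigma(E)$ to the mass. To the $L^p$ norm of $d_L$, they add $\lesssim b^{-1}e^{-2b\Lambda/p}\|d_L\|_{L^p(\sigma|_E)}$. Both are negligible for large $\Lambda$.

It remains to control $\sigma$ on $F = (B \cup B') \setminus E$. Only $O_{j_-}$ and $O_{j_+}$ can meet $F$. The second coordinate of $x$ is $O(b)$, so $x' - x = (O(\alpha^2),O(\alpha))$. If $y \in O_j$ with $j \neq 0$, then $y = (O(|j|),O(\alpha|j|))$ and $|y - x| \gtrsim |j|$. Since
\[
|y - x|^2 - |y - x'|^2 = 2y \cdot (x' - x) = O(\alpha^2|j|),
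\]
every $y \in F \cap O_j$ satisfies $|y - x| = r + O(\alpha^2)$. By the law of cosines, this confines the cosine of the angle of $y$ about $c_j$, measured from the direction of $x$, to an interval of length $O(\alpha^2/b)$. Hence
\[
\sigma(F) \lesssim (\alpha^2/b)^{1/2} = \alpha^{1/4}.
\]
This settles the comparison of masses.

Write $w = w_{p,\sigma}(E)$, so that $w \gtrsim b$ by \eqref{circle}. Call $j$ \emph{good} if $\sigma(E \cap O_j) \geq \alpha^{1/8}$. Suppose first that only $0$ is good. Then $|j_\pm| \leq 1$. Let $L$ be the horizontal axis. By symmetry and convexity, it is a minimising line for $O_0$. By \eqref{second}, $d_L \leq 2b$ on $O_{\pm 1}$. Therefore
\begin{equation}\label{stable}
\|d_L\|_{L^p(\sigma|_{B \cup B'})} \leq (1 + O(\alpha^{1/(8p)}))w.
\end{equation}

Otherwise, let $L$ be a minimising line for $\sigma|_E$. For good $j$, we have
\[
d_L(c_j) \leq b + \alpha^{-1/(8p)}w \lesssim \alpha^{-1/(8p)}w.
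\]
Each of $j_\pm$ is either good, or is next to two consecutive good indices. By \eqref{second}, the same bound therefore holds for $d_L$ on $O_{j_\pm}$. Since $\sigma(F) \lesssim \alpha^{1/4}$, we obtain \eqref{stable} again. Together with the estimate for the wings, this proves the lemma.
\end{proof}

For a reset, the conclusion of Lemma \ref{tilt} is immediate. If the old pieces are $10\rho$-separated in both pictures and the mesh is small, then the two measures are congruent in corresponding balls of radius at most $\rho$.

\subsection{The measures}
For each $i \geq 1$, fix $\alpha_i \leq 4^{-i}$ and $\Lambda_i$ as in Lemma \ref{tilt}. Let $T_i = \lceil 1/b_i \rceil$, and let $\Theta_i$ be a multiple of $2^i$ with $\Theta_i \geq T_ie^{\Lambda_iT_i}$. Stage $i$ consists of $2^{-i}\Theta_i$ \emph{cycles}. A cycle is one reset with density $\Theta_i$, followed by $T_i$ tilts. We start from a short parabolic arc near the centre of the unit square, with the identity motion.

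A tilt multiplies the length of each piece by $1 + O(b_i)$, and lowers the minimal density by a factor of at most $e^{\Lambda_i}$. So, throughout the tilts of a cycle,
\begin{equation}\label{cycle}
\begin{gathered}
\text{all densities are at least $T_i$, and the descendants of each piece $A$}\\
\text{created by the reset have total length $\sim \calH^1(A)$.}
\end{gathered}
\end{equation}

Let $(\nu_n,\mu_n,\Phi_n)$ be the $n$-th system. Let $\rho_n$ and $s_n$ be the radius and the mesh of the move applied to it. We may assume that $\rho_n \leq \rho_{n-1}/2$. Once this system and $\rho_n$ are known, we are free to make
\[
\delta_n := 4\sum_{l \geq n} s_l
\]
as small as we wish. We require $\delta_n \leq \rho_n$, and $\delta_{n+1} \leq b_is_n$ for moves of stage $i$. Further smallness conditions appear below.

A chain of successive descendant pieces converges to a point $x$, and their images converge to a point $\Phi x$. In both pictures, distinct chains have distinct limits. The masses of the pieces define a probability measure on the compact space of chains. Its two images are $\nu$ and $\mu$, and $\Phi$ is a homeomorphism between their supports with $\Phi_\sharp\nu = \mu$.

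The measure $\nu$ arises from $\nu_n$ by moving mass a distance at most $\delta_n$, and $\mu$ arises from $\mu_n$ in the same way. Each $x \in \spt \nu$ has a point $x_n \in \spt \nu_n$ with $|x - x_n| \leq \delta_n$ and $|\Phi x - \Phi_nx_n| \leq \delta_n$. Thus $\nu(B(x,r))$ lies between the two numbers $\nu_n(B(x_n,r \pm 2\delta_n))$, and
\[
w_{p,\nu_n}(B(x_n,r - 2\delta_n)) - \delta_n \leq w_{p,\nu}(B(x,r)) \leq w_{p,\nu_n}(B(x_n,r + 2\delta_n)) + \delta_n.
\]
The same holds for $\mu$ and $\mu_n$, at the points $\Phi x$ and $\Phi_nx_n$.

Suppose that the $n$-th system was produced in stage $i$. The functions $\nu_n(B(y,r))$ and $w_{p,\nu_n}(B(y,r))$ are positive and continuous on the compact set
\[
y \in \spt \nu_n, \qquad \rho_n/2 \leq r \leq 2\rho_{n-1}, \qquad 1 \leq p \leq i,
\]
because lines and the boundaries of these balls are $\nu_n$-null. The same is true for $\mu_n$. So, for $\delta_n$ small enough and $\rho_n \leq r \leq \rho_{n-1}$, passing from the $n$-th system to the limit changes the masses and the numbers $w_p$ by factors $1 + O(1/i)$. Lemma \ref{tilt}, or the remark following it, applies to the $n$-th system at these radii. This proves (ii).

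\subsection{Conclusion of the proof}
We construct finite unions of arcs $\Xi_n$ such that $\Xi_n \cup \spt \nu_n$ is connected, starting from the empty set. At a reset, we add the old pieces and the segments issuing from the points $c_j$.

At a tilt, we add segments joining the wings to their circles, and joining the neighbouring tips of consecutive slats. For small mesh, they have total length $\lesssim b_i\calH^1(\spt \nu_n)$, and they connect the descendants of each old piece. Whenever a component of $\Xi_n$ met an old piece, we also join it to one of these descendants by a segment of length at most $s_n$. The number of such segments does not depend on $s_n$, so we may take their total length to be at most $2^{-n}$.

By \eqref{cycle}, we have $\calH^1(\spt \nu_n) \sim 1/\Theta_i$ throughout a cycle of stage $i$. As $T_ib_i \lesssim 1$, the continua $\Xi_n \cup \spt \nu_n$ have lengths $\lesssim 1 + \sum_i 2^{-i}$. A limit of a subsequence is a rectifiable curve containing $\spt \nu$.

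Finally, we apply Lemma \ref{tripods} to $\mu$. Let $\calP_t$ be the partition of $\spt \mu$ according to the pieces created by the reset of the $t$-th cycle. Consider two consecutive slats created by a tilt in this cycle, and drop the index $i$ of the stage. Use the coordinates of Lemma \ref{tilt}, with centres $0$ and $(1,0) + O(b)$.

After the rotations, the two facing wings consist of points $(u,\alpha u) + O(b)$ and $(1-u,-\alpha u) + O(b)$, with $u$ ranging up to $\frac12 - O(b)$. So they pass within $O(b)$ of the three points
\[
(\tfrac12,\tfrac{\alpha}{2}), \qquad (\tfrac12 - \alpha,\tfrac{\alpha}{2}), \qquad (\tfrac12,-\tfrac{\alpha}{2}).
\]
Recall that $b$ is much smaller than $\alpha$. For each of the three points, take the union of those members of $\calP_{t+1}$ which come within $\alpha/20$ of it. All later moves displace points by $O(b)$. So each union lies within $\alpha/10$ of its point. In the original coordinates, we obtain a tripod of size $2\alpha s_A$.

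By \eqref{cycle}, each leg has measure $\gtrsim T\alpha s_A$. The legs arising from one tilt are disjoint, and a cycle has $T$ tilts, so (b) holds. The tripods from one tilt are separated by more than their size, and the sizes from different tilts differ by a large factor. This gives (c).

Let $P \in \calP_t$ correspond to the piece $A$, so that $\mu(P) = \Theta_i\calH^1(A)$. By \eqref{cycle}, each tilt of the cycle creates tripods of total size $\gtrsim \alpha_i\calH^1(A)$ in $P$. Since $T_i\alpha_i \geq \alpha_i^{-1/2} \geq 2^i$, we may take $g_t \sim 2^i/\Theta_i$ in (a). Each stage then contributes $\gtrsim 1$ to $\sum g_t$. Hence $\mu$ is purely $1$-unrectifiable, and Theorem \ref{cont} is proved.

\end{document}
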